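\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\scP}{\mathcal{P}}
\newcommand{\scJ}{\mathcal{J}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\GL}{\operatorname{GL}}

\begin{document}

\title[Translates of symmetric lattice polytopes]{Optimal constants for lattice points in translates of symmetric lattice polytopes}
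\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We ask by what factor a translation can increase the number of lattice points of an origin-symmetric lattice polytope in $\R^n$.
First, we prove that the optimal factor is $(1-o(1))2^{n-1}$, uniformly for every non-integral translation vector. This is asymptotically twice the value conjectured by Freyer and Henk.
Second, we prove that in dimension three the optimal factor over all translations is exactly $3$.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

A convex body $K\subseteq\R^n$ determines a function on the torus $\R^n/\Z^n$, its \emph{translation count}, which sends $t$ to the number $G(K+t)$ of lattice points in $K+t$.
For a lattice polytope this function is constant on the faces of a toric arrangement, and it governs the Ehrhart quasi-polynomials of the rational translates (e.g., \cite{dVY}, \cite{HMY25}, \cite{FHo26}).
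Its mean value is the volume, but its extreme values are hard to locate. Finding the minimum is NP-hard already for polygons \cite{EH13}.
The classical result on the maximum is due to Wills \cite{Wil73}: no translate of a lattice polygon has more lattice points than the polygon itself.
Nothing of this kind holds for all lattice polytopes in dimension three, because the Reeve tetrahedra \cite{Ree57} have four lattice points and arbitrarily large volume.

Central symmetry restores an inequality.
Let $\gamma_n$ be the least number such that $G(P+t)\le\gamma_n\, G(P)$ for all $t\in\R^n$ and all $n$-dimensional lattice polytopes $P=-P$.
A parity argument, which goes back to Minkowski and was applied to translates by Freyer and Henk \cite{FH22}, gives $\gamma_n\le 2^{n-1}$.
Among convex bodies the factor $2^{n-1}$ is reached by long thin boxes, whose vertices are not lattice points.
Tall double pyramids, which are lattice polytopes, only reach $2^{n-2}$.
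Freyer and Henk conjectured that $2^{n-2}$ is the true value, in agreement with Wills' theorem for $n=2$.
The conjecture is recalled in the recent paper of Freyer and Hofst\"atter \cite{FHo26}, who extend Wills' theorem to sufficiently large dilates of a fixed polytope.
The underlying problem is to determine $\gamma_n$, that is, to decide how much is gained by requiring the vertices to be integral.

Our first result is that asymptotically nothing is gained.
For all large $n$ and \emph{every} prescribed vector $t\notin\Z^n$, there are symmetric lattice polytopes for which $G(P+t)/G(P)$ comes arbitrarily close to, or exceeds, $(1-e^{-n^{1/7}})2^{n-1}$ (Theorem \ref{thm:main}).
In particular $\gamma_n/2^{n-1}\to1$.
The proof rests on a set $U\subseteq\{0,\pm1\}^{n-1}$ with two competing properties (Theorem \ref{thm:construction}).
Every nonzero lattice point of $\conv(U\cup-U)$ is a vertex, and yet $\conv(U)$ alone contains almost all vertices of the cube $[-\frac12,\frac12]^{n-1}$.
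Our second result is the exact value $\gamma_3=3$ (Theorem \ref{thm:three}).
We do not determine $\gamma_n$ exactly for any $n\ge4$, and we make no attempt to optimize the dimension from which the first result applies.

Section \ref{sec:prelim} introduces the constants, proves the upper bound, and provides a small set of sign vectors with good independence properties.
In Section \ref{sec:construction} we build the set $U$ from majority functions of these vectors.
In Section \ref{sec:constants} we lift $U$ to a tall polytope, deduce the result in high dimensions, and then treat dimension three.

\section{Preliminaries}
\label{sec:prelim}

We write $[a]:=\{1,\dots,a\}$ and $\one:=(1,\dots,1)$.
For a bounded set $K\subseteq\R^n$, put $G(K):=\#(K\cap\Z^n)$.
The symbol $\scP_n$ stands for the set of $n$-dimensional polytopes $P\subseteq\R^n$ with vertices in $\Z^n$ and $P=-P$.
We always assume $n\ge2$.

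\subsection{Translation constants}

\begin{definition}\quad
\begin{enumerate}[(1)]
\item The \emph{translation constant} of a vector $t\in\R^n$ is
$$\gamma_n(t):=\sup_{P\in\scP_n}\frac{G(P+t)}{G(P)}.$$
\item The \emph{translation constant} of dimension $n$ is $\gamma_n:=\sup_{t\in\R^n}\gamma_n(t)$.
\end{enumerate}
\end{definition}

By symmetry, $G(P+t)=\#(P\cap(t+\Z^n))$ for $P\in\scP_n$.
The number $\gamma_n(t)$ depends only on the $\GL_n(\Z)$-orbit of $t$ in $\R^n/\Z^n$, and $\gamma_n(0)=1$.

\begin{theorem}[\cite{Wil73}, see also \cite{FHo26}]
If $P\subseteq\R^2$ is a lattice polygon, then $G(P+t)\le G(P)$ for all $t\in\R^2$. Hence $\gamma_2=1$.
\end{theorem}

\begin{example}[cf.\ \cite{FH22}]
Let $t=(\frac12,\dots,\frac12,0)$ and let $h$ be a positive even integer.
The double pyramid $P=\conv([-1,1]^{n-1}\times\{0\},\pm he_n)$ has $G(P)=2h+3^{n-1}$ and $G(P+t)=2^{n-1}(h+1)$.
Letting $h\to\infty$ gives $\gamma_n\ge2^{n-2}$.
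The box $[-\frac12,\frac12]^{n-1}\times[-h,h]$ has ratio $2^{n-1}$, but it does not belong to $\scP_n$.
\end{example}

\subsection{Difference sets}

\begin{theorem}[\cite{FHU90}]
\label{thm:FHU}
If a finite nonempty set $B\subseteq\R^n$ has affine dimension $d$, then
$$\#(B-B)\ge(d+1)\,\#B-\frac{d(d+1)}2.$$
\end{theorem}

The number $\#(B-B)$ is always odd.
Let $P\in\scP_n$, and split $P\cap(t+\Z^n)$ into at most $2^n$ nonempty classes modulo $2\Z^n$.
By convexity and symmetry, each class $B$ satisfies
\begin{equation}
\label{eq:parity}
\tfrac12(B-B)\subseteq P\cap\Z^n.
\end{equation}
This is the parity argument of \cite{FH22}. We record its consequence in the form that we need.

\begin{proposition}
\label{prop:upper}
For all $P\in\scP_n$ and $t\in\R^n$ we have $G(P+t)\le2^{n-1}(G(P)-1)$.
\end{proposition}

\begin{proof}
It suffices to show that $G(P)\ge2\,\#B+1$ for each class $B$. Let $d$ be the affine dimension of $B$.
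If $d\le1$, then $\frac12(B-B)$ consists of at least $2\,\#B-1$ points on a line through $0$, and $P$ has two more lattice points off this line.
If $d\ge2$, then $\#B\ge d+1$, so Theorem \ref{thm:FHU} gives $\#(B-B)\ge2\,\#B$. The left side is odd, and \eqref{eq:parity} finishes the proof.
\end{proof}

\subsection{Sign vectors of small bias}

We use the standard tail bounds (e.g., \cite[Chapter 2]{JLR00}).
If $S$ is a sum of $N$ independent uniform signs and $X$ is a binomial random variable, then
\begin{equation}
\label{eq:tails}
\begin{gathered}
\Pr(|S|>s)\le2e^{-s^2/(2N)},\\
\Pr(X\ge2\,\E X)\le e^{-\E X/3},\qquad \Pr(X\le\tfrac12\E X)\le e^{-\E X/8}.
\end{gathered}
\end{equation}
For $z\in\{\pm1\}^a$ and $T\subseteq[a]$, put $z^T:=\prod_{i\in T}z_i$.
The next lemma is a variant of the sample spaces of limited independence and small bias in \cite{ABI86}, \cite{NN93}.

\begin{lemma}
\label{lem:code}
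For all large $a$ there is a nonempty set $Z=-Z\subseteq\{\pm1\}^a$ with $\#Z\le4a^7$ and the following properties.
\begin{enumerate}[\rm(Z1)]
\item The functions $z^T$ with $\#T\le3$ are orthonormal for the uniform probability measure on $Z$.
\item We have $|\sum_iz_i|\le a^{2/3}$ for all $z\in Z$, and $|\sum_iz_iz_i'|\le a^{2/3}$ for all $z,z'\in Z$ with $z'\ne\pm z$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $d$ with $a^7\le2^d<2a^7$.
Choose $\alpha_1,\dots,\alpha_a\in\F_2^d$ and $\epsilon_1,\dots,\epsilon_a\in\{\pm1\}$ independently and uniformly.
For $y\in\F_2^d$ define $z(y)_i:=\epsilon_i(-1)^{\alpha_i\cdot y}$, and let $Z:=\{\pm z(y)\mid y\in\F_2^d\}$.

For fixed $y\ne y'$, each of $\sum_iz(y)_i$ and $\sum_iz(y)_iz(y')_i$ is a sum of $a$ independent uniform signs.
By \eqref{eq:tails}, with probability $1-o(1)$ all these sums have absolute value at most $a^{2/3}$.
Then (Z2) holds, and the $2^{d+1}$ vectors $\pm z(y)$ are distinct.

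With probability at least $1-a^62^{-d}=1-o(1)$, we also have $\sum_{i\in T}\alpha_i\ne0$ whenever $1\le\#T\le6$.
For such $T$ the mean of $z^T$ over $Z$ vanishes. For odd $\#T$ this follows from $Z=-Z$, and for even $\#T$ the mean is, up to sign, that of a nontrivial character of $\F_2^d$.
Since $z^Tz^{T'}=z^{T\triangle T'}$, we obtain (Z1).
\end{proof}

\section{The construction}
\label{sec:construction}

\begin{definition}
A finite set $U\subseteq\Z^m$ is \emph{separated} if $U\cap-U=\emptyset$ and every nonzero lattice point of $\conv(U\cup-U)$ is a vertex of this polytope.
\end{definition}

We want a separated set whose convex hull contains $\sigma/2$ for most $\sigma\in\{\pm1\}^m$.
For any sign vector $c$, the point $(c+\sigma)/2$ is integral, and averaging over vectors $c$ of mean zero gives $\sigma/2$.
However, these points are far from forming a separated set, since any two of them with the same support have an integral midpoint.
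We will therefore alter a few coordinates, so that the support reveals which $c$ was used.
A small bias in the average will compensate for the alteration.

In this section $m$ is sufficiently large. Implied constants are absolute, and all error terms are uniform in the other parameters.
Let $a$ be the least integer with $\binom a3\ge m$, so that $m=a^3/6+O(a^2)$.
Sort the $3$-subsets of $[a]$ into classes according to their sum modulo $a$.
The three largest classes contain at least $\binom{a-1}2>\binom a3-m$ triples in total.
Delete exactly $\binom a3-m$ triples from these classes, and let $\Omega$ be the set of the remaining $m$ triples.
We identify $\R^m$ with $\R^\Omega$.

A class has at most $a$ triples containing a given index.
Hence $\Omega_i:=\{T\in\Omega\mid i\in T\}$ has $a^2/2+O(a)$ elements for each $i\in[a]$.
For $x,y\in\R^\Omega$ put
$$\langle x,y\rangle_i:=\frac1{\#\Omega_i}\sum_{T\in\Omega_i}x_Ty_T,\qquad\phi_i(x):=\langle x,\one\rangle_i.$$
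For $I\subseteq\Omega$, let $x|_I$ be the vector that agrees with $x$ on $I$ and vanishes elsewhere.
Fix a set $Z$ as in Lemma \ref{lem:code}.

\begin{definition}\quad
\begin{enumerate}[(1)]
\item The \emph{pattern} of $z\in Z$ is the vector $c(z)\in\{\pm1\}^\Omega$ whose coordinate at $T=\{i,j,k\}$ is the majority of $z_i,z_j,z_k$. That is,
\begin{equation}
\label{eq:majority}
c(z)_T=\tfrac12\left(z_i+z_j+z_k-z_iz_jz_k\right).
\end{equation}
\item The \emph{agreement set} of a nonempty subset $W\subseteq Z$ is
$$J(W):=\{T\in\Omega\mid c(z)_T=c(z')_T\text{ for all }z,z'\in W\}.$$
\end{enumerate}
\end{definition}

Note that $c(-z)=-c(z)$.
The linear terms in \eqref{eq:majority} allow $z$ to be recovered by linear functionals from a partly erased pattern, as in an associative memory \cite{Hop82}.
The cubic term will supply the bias.

\begin{lemma}
\label{lem:products}
For $i\in[a]$ and $z,z'\in Z$ with $z'\ne\pm z$, we have
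$$\phi_i(c(z))=\tfrac12z_i+o(1),\qquad\langle c(z),c(z')\rangle_i=\tfrac14z_iz_i'+o(1).$$
\end{lemma}

\begin{proof}
Substitute \eqref{eq:majority}.
Up to an error $O(1/a)$, the average over $\{i,j,k\}\in\Omega_i$ can be replaced by the average over all $(j,k)\in[a]^2$.
After expansion, the average of each term factors into an average over $j$ and an average over $k$.
Apart from the displayed main terms, every term has a factor which is the mean of $z_j$, $z_j'$ or $z_jz_j'$ over $j\in[a]$.
These means are $O(a^{-1/3})$ by (Z2).
\end{proof}

\begin{lemma}
\label{lem:few}
If $\#(J(W)\cap\Omega_i)\ge\frac1{20}\#\Omega_i$ for some $i\in[a]$, then $\#W\le60$.
\end{lemma}

\begin{proof}
Since $J(W)\ne\emptyset$, the set $W$ contains no pair $\pm z$.
Suppose that $W'\subseteq W$ has $61$ elements, and let $g$ be the mean of the vectors $c(z)-\frac12z_i\one$ over $z\in W'$.
By Lemma \ref{lem:products}, these vectors have squared norm $\frac34+o(1)$ and pairwise products $o(1)$ with respect to $\langle\,,\rangle_i$.
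Thus $\langle g,g\rangle_i=\frac3{244}+o(1)$.
On the other hand $|g_T|\ge\frac12$ for $T\in J(W)$, so $\langle g,g\rangle_i\ge\frac1{80}=\frac3{240}$.
This is a contradiction.
\end{proof}

Put
$$\scJ:=\{J(W)\mid W\subseteq Z,\ 1\le\#W\le60,\ \#J(W)\ge a^2/50\},\qquad\eta:=\frac1{32\sqrt m}.$$
The size of $\scJ$ is bounded by a fixed power of $a$, and $\eta$ has the order of magnitude $a^{-3/2}$.
We next choose the small sets that will mark a support as belonging to $z$.

\begin{lemma}
\label{lem:marks}
There are subsets $L_{z,r}\subseteq\Omega$, indexed by $z\in Z$ and $r\in[a^2]$, with the following properties.
\begin{enumerate}[\rm(L1)]
\item For all $z\in Z$ and $T\in\Omega$, at most $2\eta a^2$ indices $r$ satisfy $T\in L_{z,r}$.
\item Each $L_{z,r}$ has at most $2\eta m$ elements.
\item For all $z\ne z'$, all $r,r'$ and all $J\in\scJ$, the set $(L_{z',r'}\smallsetminus L_{z,r})\cap J$ has at least $\eta a^2/200$ elements.
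\end{enumerate}
\end{lemma}

\begin{proof}
Put each $T$ into each $L_{z,r}$ independently with probability $\eta$.
The three quantities are binomial, with means $\eta a^2$, $\eta m$ and $\eta(1-\eta)\#J\ge\eta a^2/100$, respectively.
Each mean is at least a constant multiple of $a^{1/2}$, and the number of conditions is bounded by a fixed power of $a$.
Apply \eqref{eq:tails} and the union bound.
\end{proof}

We fix such sets from now on.

\begin{definition}
\label{def:admissible}
A pair $(z,I)$ with $z\in Z$ and $I\subseteq\Omega$ is \emph{admissible} if
\begin{enumerate}[(A1)]
\item $|\phi_i(c(z)|_I)-\frac14z_i|\le\frac1{30}$ for all $i\in[a]$;
\item $L_{z,r}\subseteq I$ for some $r$;
\item $L_{z',r'}\cap J\not\subseteq I$ for all $z'\in Z\smallsetminus\{z\}$, all $r'$ and all $J\in\scJ$.
\end{enumerate}
We set $U:=\{c(z)|_I\mid(z,I)\text{ is admissible}\}\subseteq\{0,\pm1\}^\Omega$.
\end{definition}

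\begin{lemma}
\label{lem:separated}
The set $U$ is separated.
\end{lemma}

\begin{proof}
Consider a nonzero lattice point written as a convex combination
$$x=\sum_\nu\lambda_\nu\,\epsilon_\nu\,c(z^\nu)|_{I_\nu},$$
where $\lambda_\nu>0$, $\epsilon_\nu\in\{\pm1\}$, and each $(z^\nu,I_\nu)$ is admissible.
We show that the triple $(\epsilon_\nu,z^\nu,I_\nu)$ does not depend on $\nu$.
This implies that $x$ is a vertex of $\conv(U\cup-U)$ and that $x\notin U\cap-U$.
As $0\notin U$ by (A1), the lemma will follow.

Put $w^\nu:=\epsilon_\nu z^\nu\in Z$, let $W$ be the set of all $w^\nu$, and put $\bar w:=\sum_\nu\lambda_\nu w^\nu$.
All coordinates of $x$ lie in $\{0,\pm1\}$, and
\begin{equation}
\label{eq:unanimous}
x_T\ne0\quad\Longrightarrow\quad c(w^\nu)_T=x_T\ \text{ for all }\nu.
\end{equation}
Choose $T$ with $x_T\ne0$.
Since $c(w^\nu)_T$ is a majority, $x_T\sum_{i\in T}w^\nu_i\ge1$ for all $\nu$.
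Averaging over $\nu$, we find $i\in T$ with $|\bar w_i|\ge\frac13$.
Averaging (A1) gives $|\phi_i(x)-\frac14\bar w_i|\le\frac1{30}$, and so
$$|\phi_i(x)|\ge\tfrac1{12}-\tfrac1{30}=\tfrac1{20}.$$
Thus $x$ is nonzero on at least $\frac1{20}\#\Omega_i\ge a^2/50$ elements of $\Omega_i$.
By \eqref{eq:unanimous} these elements belong to $J:=J(W)$.
Lemma \ref{lem:few} now shows that $J\in\scJ$.

At a coordinate $T\in J$ the signs $c(w^\nu)_T$ agree, so
\begin{equation}
\label{eq:supports}
\sum_{\nu:\,T\in I_\nu}\lambda_\nu=|x_T|\in\{0,1\}.
\end{equation}
It follows that $I_\nu\cap J$ does not depend on $\nu$.
Given $\nu$ and $\nu'$, condition (A2) yields $r'$ such that
$$L_{z^{\nu'},r'}\cap J\subseteq I_{\nu'}\cap J\subseteq I_\nu.$$
Condition (A3) for $(z^\nu,I_\nu)$ forces $z^{\nu'}=z^\nu$.
Since $x\ne0$, the signs $\epsilon_\nu$ are also equal, by \eqref{eq:unanimous}.
Therefore $J=\Omega$, and \eqref{eq:supports} shows that the sets $I_\nu$ coincide.
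\end{proof}

It remains to show that $\conv(U)$ is large.
For $\sigma\in\{\pm1\}^\Omega$ and $z\in Z$, put
$$E_z=E_z(\sigma):=\{T\in\Omega\mid c(z)_T=\sigma_T\},$$
so that $c(z)|_{E_z}=\frac12(c(z)+\sigma)$.

\begin{definition}
A vector $\sigma\in\{\pm1\}^\Omega$ is \emph{typical} if
\begin{enumerate}[(T1)]
\item $|\phi_i(\sigma)|\le\frac1{30}$ for all $i\in[a]$;
\item $(L_{z',r'}\smallsetminus L_{z,r})\cap J\not\subseteq E_z(\sigma)$ for all $z\ne z'$, all $r,r'$ and all $J\in\scJ$.
\end{enumerate}
\end{definition}

\begin{lemma}
\label{lem:typical}
There is an absolute constant $\delta>0$ such that all but at most $e^{-\delta m^{1/6}}2^m$ sign vectors are typical.
If $\sigma$ is typical, then the pair
$$\bigl(z,\ L_{z,r}\cup(E_z\smallsetminus D)\bigr)$$
is admissible for all $z\in Z$, all $r\in[a^2]$, and all $D\subseteq\Omega$ with $\#D\le\lceil2\sqrt m\rceil$.
\end{lemma}

\begin{proof}
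Let $\sigma$ be uniformly random.
By \eqref{eq:tails}, each condition in (T1) fails with probability at most $2e^{-\#\Omega_i/1800}$.
For fixed $z$ the set $E_z(\sigma)$ is a uniformly random subset of $\Omega$.
By (L3), each condition in (T2) therefore fails with probability at most $2^{-\eta a^2/200}$.
There are polynomially many conditions, and $\eta a^2$ has the order of magnitude $m^{1/6}$. This proves the first assertion.

Now let $I=L_{z,r}\cup(E_z\smallsetminus D)$.
Condition (A2) is clear, and (A3) follows from (T2) because $I\subseteq L_{z,r}\cup E_z$.
By (L2), the vector $c(z)|_I$ differs from $\frac12(c(z)+\sigma)$ in $O(\sqrt m)=o(a^2)$ coordinates.
Lemma \ref{lem:products} gives
$$\phi_i(c(z)|_I)=\tfrac14z_i+\tfrac12\phi_i(\sigma)+o(1),$$
and (A1) follows from (T1).
\end{proof}

\begin{lemma}
\label{lem:hull}
Let $\sigma$ be typical, and let $w\in Z$, $0\le\beta\le\frac14$ and $\xi\in[-\eta,\eta]^\Omega$. Then
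$$\tfrac12\sigma+\beta\,c(w)+\xi\in\conv(U).$$
\end{lemma}

\begin{proof}
We construct a random element of $U$ with this expectation.
Write $\E_Z$ for the uniform mean over $Z$, and put
$$f(z):=-\sum_{T\in\Omega}\sigma_Tz^T.$$
By (Z1) and \eqref{eq:majority}, we have $\E_Zf=0$, $\E_Zf^2=m$ and $\E_Z[f(z)c(z)]=\frac12\sigma$.
In particular $\E_Z|f|\le\sqrt m$, so
$$\mu(z):=\frac1{\#Z}\left(1+\frac{f(z)+|f(z)|-\E_Z|f|}{\sqrt m}\right)$$
defines a probability measure on $Z$.
As $|f|$ is an even function of $z$ and $c$ is odd,
$$\sum_{z\in Z}\mu(z)c(z)=\frac{\sigma}{2\sqrt m}.$$

Take $z=w$ with probability $2\beta$, and otherwise draw $z$ from $\mu$.
Independently, draw $r\in[a^2]$ uniformly, and write $L:=L_{z,r}$.
For each $T\in\Omega$ we get
$$\Pr(T\in E_z)=\tfrac12+\beta\,\sigma_Tc(w)_T+\kappa,\qquad\kappa:=\frac{1-2\beta}{4\sqrt m}\in[4\eta,8\eta].$$
By (L1) we have $\Pr(T\in L)\le2\eta$. Hence
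$$l_T:=\Pr(T\in L\smallsetminus E_z)\in[0,2\eta],\qquad p_T:=\Pr(T\in E_z\smallsetminus L)\ge\tfrac14.$$
It follows that
$$\theta_T:=\frac{\kappa-l_T-\sigma_T\xi_T}{p_T}\in[0,36\eta]\subseteq[0,1],\qquad\sum_{T\in\Omega}\theta_T\le36\eta m\le\lceil2\sqrt m\rceil.$$
The polytope $\{\theta\in[0,1]^\Omega\mid\sum_T\theta_T\le\lceil2\sqrt m\rceil\}$ has only $0/1$ vertices.
So there is a random set $D\subseteq\Omega$ with $\#D\le\lceil2\sqrt m\rceil$ and $\Pr(T\in D)=\theta_T$ for all $T$.
We take $D$ independent of $(z,r)$.

By Lemma \ref{lem:typical}, the random vector $u:=c(z)|_{L\cup(E_z\smallsetminus D)}$ always lies in $U$.
Writing $[\,\cdot\,]$ for the indicator of an event, we have
$$\sigma_Tu_T=[T\in E_z]-[T\in L\smallsetminus E_z]-[T\in D]\,[T\in E_z\smallsetminus L].$$
Therefore
$$\sigma_T\,\E u_T=\tfrac12+\beta\,\sigma_Tc(w)_T+\kappa-l_T-\theta_Tp_T=\sigma_T\left(\tfrac12\sigma_T+\beta\,c(w)_T+\xi_T\right),$$
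as required.
\end{proof}

\begin{theorem}
\label{thm:construction}
There is an absolute constant $\delta>0$ such that the following holds for all large $m$.
There exist a separated set $U\subseteq\{0,\pm1\}^m$, a vector $c\in\{\pm1\}^m$, and a set $\Sigma\subseteq\{\pm1\}^m$ with $\#\Sigma\ge(1-2e^{-\delta m^{1/6}})2^m$, such that
$$\pm\left(\tfrac12\sigma+\beta c+\xi\right)\in\conv(U)$$
whenever $\sigma\in\Sigma$, $0\le\beta\le\frac14$ and $\|\xi\|_\infty\le1/(32\sqrt m)$.
\end{theorem}

\begin{proof}
Take $U$ from Definition \ref{def:admissible}, which is separated by Lemma \ref{lem:separated}.
Put $c:=c(w)$ for any $w\in Z$, and let $\Sigma$ consist of those $\sigma$ for which both $\sigma$ and $-\sigma$ are typical.
The size of $\Sigma$ is bounded by Lemma \ref{lem:typical}.
Apply Lemma \ref{lem:hull} to $(\sigma,w,\beta,\xi)$ and to $(-\sigma,-w,\beta,-\xi)$.
\end{proof}

\begin{remark}
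Some sign vectors have to be excluded in Theorem \ref{thm:construction}.
Suppose that $U\subseteq\{0,\pm1\}^m$ and $\conv(U)\supseteq[-\frac12,\frac12]^m$.
If $e_1\notin\conv(U)$, there is a vector $b$ with $b_1=0$ such that $b\cdot u>0$ for all $u\in U$ with $u_1=1$.
Choose a sign vector $\sigma$ with $\sigma_1=1$ and $b\cdot\sigma=-\|b\|_1$.
A convex combination equal to $\sigma/2$ gives weight at least $\frac12$ to vectors with $u_1=1$, which implies $b\cdot\sigma/2>-\|b\|_1/2$.
This is a contradiction.
Thus $e_1\in\conv(U)$, and likewise $-e_1\in\conv(U)$, so $U$ is not separated.
\end{remark}

\section{The constants}
\label{sec:constants}

Both of our lower bounds come from placing a separated set and its negative at two distant heights.

\begin{lemma}
\label{lem:lift}
Let $U\subseteq\Z^m$ be a separated set that spans $\R^m$, and let $t=(v,\tau)\in\R^m\times\R$. Then
$$\gamma_{m+1}(t)\ge\#S,\qquad\text{where }S:=\{s\in v+\Z^m\mid s,-s\in\conv(U)\}.$$
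\end{lemma}

\begin{proof}
We may assume that $S\ne\emptyset$, so that $0\in\conv(U)$.
For $h\in\Z_{>0}$ put
\begin{equation}
\label{eq:lift}
P_h:=\conv\bigl((U\times\{h\})\cup((-U)\times\{-h\})\bigr).
\end{equation}
This polytope contains $\{0\}\times[-h,h]$ and projects onto $Q:=\conv(U\cup-U)$. Hence $P_h\in\scP_{m+1}$.
A nonzero lattice point of $Q$ is a vertex of $Q$ and lies in exactly one of $U$ and $-U$, so $P_h$ has exactly one point above it.
Thus $G(P_h)=2h+1+2\,\#U$.
For each $s\in S$, the segment $\{s\}\times[-h,h]$ lies in $P_h$ and contains at least $2h$ points of $t+\Z^{m+1}$.
So $G(P_h+t)\ge2h\,\#S$, and we let $h\to\infty$.
\end{proof}

\subsection{In high dimensions}

The parameters $\beta$ and $\xi$ in Theorem \ref{thm:construction} take care of the points of odd order and of infinite order in the torus, respectively.

\begin{lemma}
\label{lem:orbit}
Let $t\in\R^n\smallsetminus\Z^n$, $c\in\{\pm1\}^{n-1}$ and $\eta>0$.
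The orbit of $t$ under $\GL_n(\Z)$ and integer translations contains a point
$$\left(\tfrac12\one+\beta c+\xi,\ \tau\right)\in\R^{n-1}\times\R$$
with $0\le\beta\le\frac16$ and $\|\xi\|_\infty\le\eta$.
\end{lemma}

\begin{proof}
We may add integer multiples of the last coordinate to each of the other coordinates.
If $t$ has an irrational coordinate, move it to the last place. Its multiples are dense modulo $1$, so the claim holds with $\beta=0$.

Otherwise $t$ has finite order $q\ge2$ in $\R^n/\Z^n$.
An element of $\GL_n(\Z)$ takes $t$ to $(0,\dots,0,d/q)$ with $\gcd(d,q)=1$.
We can then give the first $n-1$ coordinates arbitrary values in $\frac1q\Z$.
Take $\xi=0$, with $\beta=0$ if $q$ is even and $\beta=1/(2q)$ if $q$ is odd.
\end{proof}

\begin{theorem}
\label{thm:main}
There is an absolute constant $n_0$ such that for all $n\ge n_0$ and all $t\in\R^n\smallsetminus\Z^n$,
$$\bigl(1-e^{-n^{1/7}}\bigr)\,2^{n-1}\le\gamma_n(t)\le2^{n-1}.$$
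\end{theorem}

\begin{proof}
The upper bound follows from Proposition \ref{prop:upper}.
Put $m=n-1$ and take $U$, $c$, $\Sigma$ from Theorem \ref{thm:construction}.
The set $U$ spans $\R^m$, since $\conv(U)$ contains a small cube.
By Lemma \ref{lem:orbit} we may assume that $t=(v,\tau)$, where $v=\frac12\one+\beta c+\xi$ with $0\le\beta\le\frac16$ and $\|\xi\|_\infty\le1/(32\sqrt m)$.
The points $\frac12\sigma+\beta c+\xi$ with $\sigma\in\Sigma$ are distinct elements of $v+\Z^m$.
They and their negatives lie in $\conv(U)$.
Lemma \ref{lem:lift} gives
$$\gamma_n(t)\ge\#\Sigma\ge\bigl(1-2e^{-\delta m^{1/6}}\bigr)2^{n-1},$$
which is at least the asserted bound for large $n$.
\end{proof}

\begin{corollary}
We have $\lim_{n\to\infty}\gamma_n/2^{n-1}=1$.
For all large $n$ and each $t\in\R^n\smallsetminus\Z^n$, there is $P\in\scP_n$ with $G(P+t)>2^{n-2}G(P)$.
\end{corollary}

\subsection{In dimension three}

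Here the upper bound of Proposition \ref{prop:upper} can be lowered to the exact value.
We need one classical fact.
Among the sixteen lattice polygons whose only interior lattice point is $0$ (e.g., \cite{PRV00}), exactly three are origin-symmetric.
Up to $\GL_2(\Z)$, they are the square $[-1,1]^2$, the hexagon
$$H:=\{x\in[-1,1]^2\mid|x_1-x_2|\le1\},$$
and $\conv(\pm e_1,\pm e_2)$, which is contained in $H$.

\begin{theorem}
\label{thm:three}
For all $P\in\scP_3$ and $t\in\R^3$ we have $G(P+t)\le3\,G(P)$, and $\gamma_3=3$.
\end{theorem}

\begin{proof}
The lower bound $\gamma_3\ge3$ is Example \ref{ex:three} below.
For the upper bound put $g:=G(P)\ge7$ and $Y:=P\cap(t+\Z^3)$, and suppose that $\#Y>3g$.

\smallskip
\emph{Step 1: $P$ has a long axis.}
Some class $B$ of $Y$ modulo $2\Z^3$ has $\#B>3g/8$, and in particular $\#B\ge3$.
We use \eqref{eq:parity} and Theorem \ref{thm:FHU}.
If $B$ has affine dimension $2$, then $P$ has two lattice points outside the plane spanned by $B-B$, so $g\ge3\,\#B-1\ge\frac83\#B$.
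If $B$ has affine dimension $3$, then $\#B\ge4$ and $g$ is odd, so $g\ge4\,\#B-5\ge\frac83\#B$.
Both are impossible. Hence $B$ lies on a line, and we choose coordinates in which this line is parallel to $e_3$.

Let $k$ be the largest integer with $ke_3\in P$. By \eqref{eq:parity} we have $k+1\ge\#B>3g/8$.
Let $g':=g-(2k+1)$ be the number of lattice points of $P$ off the axis $\R e_3$. Then
\begin{equation}
\label{eq:few-off}
3g'<2k+5,\qquad\text{while}\qquad\#Y>3g=6k+3+3g'.
\end{equation}

Let $Q\subseteq\R^2$ be the projection of $P$ along $e_3$. It is a symmetric lattice polygon.
There is a lattice point of $P$ above each vertex of $Q$, so $g'\ge4$, and \eqref{eq:few-off} gives $k\ge4$.
For $x\in Q$, let $\ell(x)$ be the length of the vertical chord of $P$ above $x$.
The function $\ell$ is concave and even, so it is largest at $0$, where $2k\le\ell(0)<2k+2$.
The chord above $x$ contains at most $\lfloor\ell(x)\rfloor+1\le2k+2$ points of $Y$.
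If $x\in\Z^2$, it contains at least $\lfloor\ell(x)\rfloor$ lattice points.

\smallskip
\emph{Step 2: the shape of $Q$.}
Suppose that $\frac56Q$ contains a nonzero lattice point $x$. Then $\ell(\pm x)\ge\ell(0)/6\ge k/3$.
Counting also the points above the vertices of $Q$, we get $g'\ge4+2\lfloor k/3\rfloor\ge(2k+8)/3$, contrary to \eqref{eq:few-off}.
So there is no such $x$, and Minkowski's theorem shows that $Q$ has area at most $4\cdot(6/5)^2<6$.

Let $p,q$ be consecutive lattice points on $\partial Q$.
The parallelogram $\conv(\pm p,\pm q)\subseteq Q$ has area $2|\det(p,q)|$, so $|\det(p,q)|\le2$.
If equality held, one of $p/2$, $q/2$, $(p+q)/2$ would be a lattice point.
The first two lie in $\frac56Q$, and the third lies on $\partial Q$ strictly between $p$ and $q$.
Hence $|\det(p,q)|=1$ for all such pairs, and $0$ is the only interior lattice point of $Q$.
After a change of coordinates, either $Q\subseteq H$ or $Q=[-1,1]^2$.

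\smallskip
\emph{Step 3: chords above the boundary.}
Put $b:=\max_{x\in\partial Q}\ell(x)$.
The part of $P$ above an edge of $Q$ is a face of $P$, so $\ell$ is affine between consecutive lattice points of $\partial Q$.
Thus $b=\ell(x_0)$ for some lattice point $x_0\in\partial Q$.
Since $Q$ has at least two vertices other than $\pm x_0$, we obtain
\begin{equation}
\label{eq:boundary}
b<\lfloor b\rfloor+1\le g'/2.
\end{equation}
In particular, each chord above $\partial Q$ contains at most $g'/2$ points of $Y$.

\smallskip
\emph{Step 4: counting $Y$.}
We may assume that $t=(v_1,v_2,\tau)$ with $v_1,v_2\in[0,1)$.
The points of $Y$ lie above $S:=Q\cap((v_1,v_2)+\Z^2)$, and $Q\subseteq[-1,1]^2$.
In each of the following cases we find $\#Y\le6k+3+3g'$, contradicting \eqref{eq:few-off}.

If $v_1=v_2=0$, then $S$ consists of $0$ and at most eight boundary points.
So $\#Y\le2k+2+4g'$, which suffices because $g'\le4k+1$ by \eqref{eq:few-off}.

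If exactly one of $v_1,v_2$ is zero, then $S$ consists of at most four boundary points and at most two further points.
So $\#Y\le4k+4+2g'$.

Now let $v_1,v_2>0$, so that $S\subseteq\{v_1,v_1-1\}\times\{v_2,v_2-1\}$.
If $\#S\le3$, then $\#Y\le6k+6$.
If $\#S=4$ and $Q\subseteq H$, then $v_1=v_2$, and the points $(v_1,v_2-1)$ and $(v_1-1,v_2)$ lie on $\partial H$, hence on $\partial Q$.
So $\#Y\le4k+4+g'$.

The remaining case is $\#S=4$ and $Q=[-1,1]^2$.
The function $f(x):=\max\{y\mid(x,y)\in P\}$ is concave on $Q$, and $\ell(x)=f(x)+f(-x)$.
Let $\lambda$ be the linear function that agrees with $\frac12(f(x)-f(-x))$ at the four corners of $Q$, and put $\tilde f:=f-\lambda$.
At the corners $\tilde f=\ell/2\ge0$, so $\tilde f\ge0$ on $Q$ by concavity.
Since $\ell(x)=\tilde f(x)+\tilde f(-x)$, it follows that $\tilde f\le b$ on $\partial Q$, while $\tilde f(0)=\ell(0)/2$.

By \eqref{eq:few-off} and \eqref{eq:boundary} we have $b\le k\le\ell(0)/2$. Therefore
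$$\psi(x):=b\,|x_1|+\tfrac12\ell(0)(1-|x_1|)$$
is concave and satisfies $\psi\ge b$ on $Q$.
Every vertex of $P$ lies above $0$ or above $\partial Q$, so it belongs to the convex set $\{(x,y)\mid x\in Q,\ y\le\lambda(x)+\psi(x)\}$.
Hence $\tilde f\le\psi$ and $\ell\le2\psi$ on $Q$.
As $\sum_{x\in S}|x_1|=2$, we conclude that
$$\#Y\le\sum_{x\in S}(\ell(x)+1)\le4b+2\ell(0)+4<2g'+4k+8\le6k+3+3g'.$$
This completes the proof.
\end{proof}

\begin{example}
\label{ex:three}
Let $U=\{u_1,u_2,u_3\}\subseteq\Z^2$ with $u_1=(1,0)$, $u_2=(0,1)$ and $u_3=(-1,-1)$.
Then $\conv(U\cup-U)=H$, and $U$ is separated.
For $\{i,j,k\}=\{1,2,3\}$ we have
$$\tfrac13(u_i-u_j)=\tfrac23u_i+\tfrac13u_k\in\conv(U).$$
So the three points $(\frac13,\frac23)$, $(\frac13,-\frac13)$, $(-\frac23,-\frac13)$ and their negatives lie in $\conv(U)$.
These three points are congruent modulo $\Z^2$, and Lemma \ref{lem:lift} gives $\gamma_3(t)\ge3$ for $t=(\frac13,\frac23,0)$.
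The polytope $P_h$ in \eqref{eq:lift} is a triangular antiprism with
$$G(P_h)=2h+7,\qquad G(P_h+t)=6h+3.$$
\end{example}

\end{document}
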